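\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,times}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\CAWGN}{C_\mathrm{AWGN}}
\newcommand{\CDSSS}{C_\mathrm{DSSS}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{The Exact Cost of Channel Uncertainty\\ in Ultra Wideband Spread Spectrum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A direct sequence spread spectrum system with duty cycle operates over a block fading channel with $L$ random paths and $K$ samples per coherence period.
Porrat, Tse and Nacu gave conditions under which its data rate tends to the wideband AWGN capacity.
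We determine the speed of this convergence, including the constant.
Whenever $L\to\infty$ and $L/K\to0$, the relative gap to capacity under the best duty cycle is $(c+o(1))\sqrt{(L/K)\ln(K/L)}$, where $c$ is an explicit function of the law of the path gains and does not depend on the law of the chips.
For Gaussian gains, $c=\sqrt2$ if the receiver knows the path delays and $c\approx2.476$ if it does not.
The main step is an asymptotically exact evaluation of the information that the received signal alone carries about a sparse channel.
\end{abstract}

\section{Introduction}

This paper asks how much data rate a spread spectrum system loses because it does not know a wideband multipath channel.
The benchmark is $\CAWGN=P/N_0$ nats per second, the infinite bandwidth capacity of the additive white Gaussian noise (AWGN) channel with received power $P$ and noise density $N_0$.
{\em Telatar \& Tse}~\cite{tt} showed that signals peaky in time and frequency reach this benchmark over multipath channels.
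They, and {\em M\'edard \& Gallager}~\cite{mg}, also showed that continuously transmitted spreading signals fail when the paths are many.

{\em Porrat, Tse \& Nacu}~\cite{ptn} proved that a duty cycle rescues direct sequence spread spectrum (DSSS).
Let $W$ be the bandwidth and $L$ the number of paths.
By Theorem~1 of~\cite{ptn}, Gaussian chips achieve $\CAWGN$ in the limit if $L/W\to0$ and the receiver knows the path delays, or if $L\log W/W\to0$ and it does not.
A converse is given there for $L$ linear in $W$, with bounded gains and a delay spread that is a small enough fraction of the coherence time.

Later work has bounded the loss at large bandwidth.
{\em Zheng, Tse \& M\'edard}~\cite{ztm} related its order to the coherence length of a flat fading channel, and {\em Raghavan, Hariharan \& Sayeed}~\cite{rhs} studied training over sparse channels modeled by independent coherence subspaces.
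For rich scattering with $n$ samples per unknown coefficient, {\em Lozano \& Porrat}~\cite{lp} and {\em G\'omez-Cuba, Du, M\'edard \& Erkip}~\cite{gdme} obtained a relative gap of order $\sqrt{(\ln n)/n}$.
Their upper and lower bounds have different constants, and their model has no unknown delays.
Unknown delays were treated by {\em Zwecher \& Porrat}~\cite{zp1,zp2}.
They showed that the rate of spreading signals vanishes when the SNR per sample is much smaller than $(L/W)\log(W/L)$, and observed that the penalty saturates at the entropy of the channel.
That observation already indicates that the factor $\log W$ in~\cite{ptn} can be removed.

Our main result is the gap itself, with matching upper and lower bounds.
Let $K$ be the number of samples in a coherence period.
For every unbounded, sub--linear growth of $L$,
\[
1-\frac{\CDSSS}{\CAWGN}=\bigl(c+o(1)\bigr)\sqrt{\frac LK\ln\frac KL}\,,
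\]
and we find $c$ for known and for unknown delays, for general laws of the gains and the chips.
We also find the asymptotically optimal duty cycle.

The obstacle is a term that the usual lower bound discards.
If $X$ is the input, $Y$ the output and $G$ the impulse response, then
\begin{equation}
I(X;Y)=I(X;Y|G)-I(G;Y|X)+I(G;Y). \label{eq:intro}
\end{equation}
The last term is what the receiver learns about the channel blindly, from the power spectrum of its observation.
With unknown delays it has the same order as the gap.
Evaluating it is a noisy sparse Fourier phase retrieval problem.
We show that, at leading order, the receiver learns the delays of a definite fraction of the paths, the strongest ones, and we identify this fraction.

Formulas of this type are known for IID Gaussian measurement matrices.
{\em Reeves, Xu \& Zadik}~\cite{rxz} found an all-or-nothing transition in sparse regression, {\em Truong \& Scarlett}~\cite{ts} studied support recovery in phase retrieval, and {\em Luneau, Barbier \& Macris}~\cite{lbm} expressed the mutual information of a sparse generalized linear model as a minimum over amplitude thresholds.
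Our formula~(\ref{eq:blind}) has the shape of the one in~\cite{lbm}.
Here, however, the measurement matrix is the fixed Fourier matrix, and a different proof is needed.
It borrows three known devices: revealing a few variables to remove correlations, as in {\em Montanari}~\cite{mont}; linearizing a quadratic form by sampling, as in {\em Arora, Karger \& Karpinski}~\cite{akk}; and Lindeberg's replacement method.

Section~\ref{sec:setup} defines the model, Section~\ref{sec:summary} states the theorem, and Section~\ref{sec:discussion} interprets it.
Sections~\ref{sec:penalty} and~\ref{sec:spectral} evaluate the two penalties that enter the data rate, and Section~\ref{sec:dsss} combines them.

\section{Channel Model and Signal Modulation}
\label{sec:setup}

We use the real, cyclic, block fading model of~\cite{ptn}.
The coherence time $T_c$, the delay spread $0<T_d\le T_c$ and the ratio $P/N_0$ are fixed.
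Put $K=\lfloor WT_c\rfloor$ and $M=\lfloor WT_d\rfloor$, and let $1\le L\le M$.
The delays $D_1,\dots,D_L$ are drawn uniformly without replacement from $\{0,\dots,M-1\}$, and $D$ is the set they form.
The impulse response $G\in\mathbb{R}^K$ has $G_{D_l}=g_l/\sqrt L$ and vanishes outside $D$.
The $g_l$ are IID copies of a variable $g$, independent of the delays.

We assume that $\E g=0$, $\E g^2=1$, $\E g^8<\infty$ and $\Pr(g=0)=0$, and that $g$ has an information dimension
\[
d=\lim_{n\to\infty}\frac{H(\lfloor ng\rfloor)}{\ln n}\in[0,1].
\]
A gain with a density has $d=1$ and a discrete gain has $d=0$~\cite{renyi}.
The share of the energy carried by the strongest fraction $p$ of the paths is
\begin{equation}
q(p)=\max_{0\le\varphi\le1,\ \E\varphi(g)=p}\E\bigl[g^2\varphi(g)\bigr]
=\inf_{t\ge0}\bigl\{tp+\E(g^2-t)_+\bigr\}. \label{eq:q}
\end{equation}
The maximum is attained by thresholding $g^2$.
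The function $q$ is continuous on $[0,1]$, with $q(0)=0$ and $q(1)=1$.

\subsection{Direct Sequence Spread Spectrum Signals}

The transmitter is active in a fraction $\theta\in(0,1]$ of the coherence periods, and the receiver knows which ones.
In an active period,
\begin{equation}
Y=\sqrt\rho\,AX+Z,\qquad A_{ij}=G_{i-j},\qquad \rho=\frac{2PT_c}{N_0\theta K}, \label{eq:model}
\end{equation}
with indices modulo $K$ and $Z\sim N(0,I_K)$.
The chips $X_0,\dots,X_{K-1}$ are IID from a fixed law with mean zero, variance one and finite eighth moment.
This covers the Gaussian chips of~\cite{ptn} as well as binary chips.
The vectors $X$, $G$ and $Z$ are independent.

The data rate is $\frac{\theta}{T_c}I(X;Y)=\CAWGN\frac{2I(X;Y)}{K\rho}$, and $\CDSSS$ is its supremum over $\theta$.
The relative gaps for unknown and known delays are
\[
\Gamma(\rho)=1-\frac{2I(X;Y)}{K\rho},\qquad
\Gamma_D(\rho)=1-\frac{2I(X;Y|D)}{K\rho}.
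\]
Their infima over $\theta$ are denoted by $\Gamma^*=1-\CDSSS/\CAWGN$ and $\Gamma_D^*$.
Since $X$ is independent of $D$, we have $\Gamma_D^*\le\Gamma^*$.

\subsection{Notation}

Information is in nats, and limits are taken along arbitrary sequences of pairs $(W,L)$ with $W\to\infty$.
We write
\[
\eps=L/K,\qquad \ell=\ln(K/L).
\]
The {\em critical scaling} with parameter $u\in(0,\infty)$ means that
\begin{equation}
\eps\to0,\qquad \rho/\sqrt{\eps\ell}\to u. \label{eq:crit}
\end{equation}
In this scaling $\rho\to0$ and $K\rho^2/4=(s+o(1))L\ell$, where $s=u^2/4$.

Let $\omega=\exp(2\pi\sqrt{-1}/K)$, $F_k=\sum_iG_i\omega^{ki}$ and $S_k=|F_k|^2$.
Angle brackets denote the average over $k=0,\dots,K-1$, so $\av{S}=\|G\|^2$.
Given the delays, $F_k$ is a sum of independent centered terms, and therefore
\begin{equation}
\E S_k=1,\qquad \E S_k^4\le C. \label{eq:mom}
\end{equation}
Unless stated otherwise, $C$ denotes a constant depending only on the two laws and on $T_d/T_c$.
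The symbols $O$ and $o$ may also depend on auxiliary parameters that are held fixed as $W\to\infty$.
For a set $B$, the vector $x_B$ equals $x$ on $B$ and zero elsewhere.

\section{Summary of the Results}
\label{sec:summary}

The gap with unknown delays is governed by the function
\begin{equation}
\Phi(u)=\max_{0\le p\le1}\left\{\frac{u\,\bigl(1+q(p)^2\bigr)}{2}+\frac{4(1-p)+d}{2u}\right\},\qquad u>0. \label{eq:Phi}
\end{equation}
It is strictly convex in $\ln u$ and diverges at $0$ and $\infty$, so it has a unique minimizer $u^*$.

\begin{Theorem}\label{th:main}
Consider a DSSS system with duty cycle.

{\em Part 1:} If $L\to\infty$, $L/W\to0$ and the receiver knows the delays, then
\[
\Gamma_D^*=\bigl(\sqrt{2d}+o(1)\bigr)\sqrt{\eps\ell}.
\]

{\em Part 2:} If $L\to\infty$, $L/W\to0$ and the receiver knows neither the delays nor the gains, then
\[
\Gamma^*=\bigl(\Phi(u^*)+o(1)\bigr)\sqrt{\eps\ell}.
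\]
A choice of duty cycle attains this expansion if and only if
\begin{equation}
\theta=(1+o(1))\,\frac{2PT_c}{N_0\,u^*\sqrt{KL\ell}}. \label{eq:theta}
\end{equation}

{\em Part 3:} If $L/W\to0$, with $L$ bounded or not, then $\Gamma^*=O(\sqrt{\eps\ell})$.

{\em Converse:} There is $c_0>0$, depending only on the laws of the gains and the chips, such that $\Gamma^*\ge\Gamma_D^*\ge c_0\eps$ for all $W$ and $L$.
\end{Theorem}

In particular, $\CDSSS\to\CAWGN$ if and only if $L/W\to0$, with or without knowledge of the delays and for every value of $T_d/T_c$.
The theorem is proved in Section~\ref{sec:dsss}.

\section{Discussion}
\label{sec:discussion}

\subsection{The Cost of Unknown Delays}

Taking $p=0$ in~(\ref{eq:Phi}) gives $\Phi(u^*)\ge\sqrt{4+d}>\sqrt{2d}$.
So unknown delays always increase the constant, although they do not change the condition for reaching capacity.

For gains $g=\pm1$ we have $d=0$ and $q(p)=p$.
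Then $\Phi(u)=\max\{u/2+2/u,\,u\}$, and $u^*=\Phi(u^*)=2$.

For Gaussian gains, $d=1$ and the curve $q$ is given by
\[
p=\Pr(|g|>t),\qquad q(p)=p+\sqrt{2/\pi}\;t\,e^{-t^2/2},\qquad t\ge0.
\]
Numerical evaluation of~(\ref{eq:Phi}) gives $u^*\approx1.54$ and $\Phi(u^*)\approx2.476$, about $1.75$ times the constant $\sqrt2$ for known delays.
The maximum is attained at $p\approx0.30$, where $q(p)\approx0.78$.

\subsection{Comparison with Earlier Bounds}

Let the gains be Gaussian.
With known delays, optimizing the lower bound of~\cite{ptn} gives the constant $\sqrt3$.
The achievability of $\sqrt2$ is essentially the computation made in~\cite{lp,gdme} for rich scattering.
The new content of Part~1 is the matching converse and the extension to other laws.

With unknown delays, the bound of~\cite{ptn} gives a gap of order $\sqrt{\eps\ln W}$.
Even with the exact value of $I(G;Y|X)$, discarding the last term of~(\ref{eq:intro}) only shows that the constant is at most $\sqrt{10}\approx3.16$.
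Bounding the output entropy by that of white Gaussian noise only shows that it is at least $\sqrt5\approx2.24$.
Neither of these standard steps is tight.

\subsection{The Duty Cycle Parameter}

The proof shows that the duty cycle corresponding to $\rho=u\sqrt{\eps\ell}$ has gap $(\Phi(u)+o(1))\sqrt{\eps\ell}$.
The first term in~(\ref{eq:Phi}) is the price of concentrating energy in few periods.
The second is the price of meeting many channel realizations.
In it, $4(1-p)$ accounts for the delays that are not found blindly and $d$ accounts for the gains.

\section{Channel Uncertainty Penalty}
\label{sec:penalty}

Let $Q=N(0,(1+\rho)I_K)$.
We define the {\em channel uncertainty penalties} $\Pi,\Pi_D$ and the {\em spectral penalties} $\Xi,\Xi_D$ by
\[
\Pi=I(G;Y|X),\quad \Pi_D=I(G;Y|X,D),\quad
\Xi=\KL(P_Y\|Q),\quad \Xi_D=\E\,\KL(P_{Y|D}\|Q).
\]
Since $\E\|Y\|^2=K(1+\rho)$, we have $I(X,G;Y)=\frac K2\ln(1+\rho)-\Xi$.
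The chain rule then gives the identity
\begin{equation}
\Gamma(\rho)=\left[1-\frac{\ln(1+\rho)}{\rho}\right]+\frac{2(\Pi+\Xi)}{K\rho}. \label{eq:identity}
\end{equation}
The same identity holds with the subscript $D$ on $\Gamma$, $\Pi$ and $\Xi$.
All three terms are nonnegative.

\begin{Lemma}\label{lem:count}
Every random subset $B$ of $D$ satisfies
\[
\ell\,\E|B|-CL\le H(B)\le\ell\,\E|B|+2L.
\]
\end{Lemma}

{\em Proof:}
We have $H(|B|)\le\ln(L+1)\le L$, and $\ln\binom{K}{j}\le j\ell+j\ln(eL/j)\le j\ell+L$ for $j\le L$.
This gives the upper bound.
For a fixed set $b$, $\Pr(B=b)\le\Pr(b\subset D)\le(L/M)^{|b|}$.
Hence $H(B)\ge\E|B|\ln(M/L)$.
\done

\begin{Proposition}\label{prop:pi}
In the critical scaling,
\[
\Pi_D=\bigl(d/4+o(1)\bigr)L\ell,\qquad \Pi=\bigl(1+d/4+o(1)\bigr)L\ell.
\]
\end{Proposition}

{\em Discussion of Proposition~\ref{prop:pi}:}
A receiver that knows $X$ sees each path at SNR $\rho/\eps$, which tends to infinity.
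It finds almost all the delays and measures each gain with precision $\sqrt{\eps/\rho}$.
This is the saturation described in~\cite{zp1,zp2}.

{\em Proof of Proposition~\ref{prop:pi}:}
Define the matched filter output and its scaled error by
\[
\hat G_i=\frac1{K\sqrt\rho}\sum_jY_jX_{j-i},\qquad e_i=\sqrt L\,(\hat G_i-G_i).
\]
Given $G$, the signal part of $\hat G_i$ is a quadratic form in $X$ with trace $G_i$ and squared Frobenius norm $\|G\|^2/K$.
Whittle's inequality~\cite{whittle} states that $\E(X^TVX-\mathrm{tr}\,V)^4\le C\|V\|_F^4$ for every fixed matrix $V$.
The noise part of $\hat G_i$ is a sum of $K$ independent centered terms.
Consequently
\begin{equation}
\E[e_i|G]=0,\qquad \E[e_i^4|G]\le C\eps^2\bigl(\|G\|^4+\rho^{-2}\bigr). \label{eq:mf}
\end{equation}
For $\rho\le1$ it follows that $\E e_i^4$ and $\E e_{D_l}^4$ are at most $C(\eps/\rho)^2$.
Put $\hat g_l=g_l+e_{D_l}$, which is a function of $X$, $Y$ and $D_l$.

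{\em The gains.}
Let $n=\lceil\sqrt{\rho/\eps}\,\rceil$.
Then $\ln n=(1/4+o(1))\ell$, so the integers $\lfloor ng_l\rfloor$ have total entropy $(d/4+o(1))L\ell$.
They are independent of $X$ and the delays.
Given these integers, $X$ and the delays, the unknown part of the received signal has mean energy at most $K\rho/n^2\le L$, so it conveys at most $L/2$ nats.
This gives the upper bound on $\Pi_D$.

The integer $\lfloor ng_l\rfloor-\lfloor n\hat g_l\rfloor$ has bounded second moment by~(\ref{eq:mf}), and hence bounded entropy.
Thus $\sum_lH(\lfloor ng_l\rfloor\,|\,\hat g_l)=O(L)$, which gives the lower bound.

{\em The delays.}
Since $G$ determines $D$, we have $\Pi=\Pi_D+H(D)-H(D|X,Y)$.
Lemma~\ref{lem:count} gives $H(D)=L\ell+O(L)$.
Fix $\gamma>0$ and let $\Lambda=\{i:\sqrt L|\hat G_i|>\gamma\}$.
By~(\ref{eq:mf}),
\[
\E|\Lambda|\le L+CK\frac{\eps^2}{\rho^2\gamma^4}=O(L),\qquad
\E|D\setminus\Lambda|\le L\bigl(\Pr(|g|\le2\gamma)+o(1)\bigr).
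\]
Describing $D\cap\Lambda$ and $D\setminus\Lambda$ separately, we get
\[
H(D|X,Y)\le\E|\Lambda|\ln2+\ell\,\E|D\setminus\Lambda|+2L
\le\bigl(\Pr(|g|\le2\gamma)+o(1)\bigr)L\ell.
\]
Letting $\gamma\to0$ completes the proof.
\done

\section{Spectral Penalty}
\label{sec:spectral}

\begin{Proposition}\label{prop:xi}
In the critical scaling, if $L\to\infty$ then
\[
\Xi_D=(s+o(1))L\ell,\qquad
\Xi=\Bigl(\max_{0\le p\le1}\{s\,q(p)^2-p\}+o(1)\Bigr)L\ell,
\]
and
\begin{equation}
I(G;Y)=\Bigl(\min_{0\le p\le1}\{p+s(1-q(p)^2)\}+o(1)\Bigr)L\ell. \label{eq:blind}
\end{equation}
\end{Proposition}

{\em Discussion of Proposition~\ref{prop:xi}:}
Listing the strongest $pL$ paths takes about $pL\ell$ nats.
The list predicts part of the spectrum of $Y$, and so shortens the description of $Y$ by $s\,q(p)^2L\ell$ nats.
This is the lower bound on $\Xi$.

The upper bound must exclude every cheaper way of predicting the spectrum.
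We show that a prediction which is not explained by the paths located so far can be used to locate more paths at negligible cost.
The proof occupies the rest of this section.

\subsection{The Output Given the Channel}

Let $\tY_k$ be the coordinates of $Y$ in the real orthonormal basis with entries $K^{-1/2}(\cos+\sin)(2\pi kj/K)$.
This basis diagonalizes every symmetric circulant matrix.
Given $G$, the $\tY_k$ are therefore centered and uncorrelated, with variances $1+\rho S_k$.
Let $\mathcal N_G$ be the Gaussian law with these moments.
The appendix proves that
\begin{equation}
\E\,\KL(P_{Y|G}\|\mathcal N_G)\le CK\rho^{9/4}. \label{eq:chips}
\end{equation}
For Gaussian chips the left side is zero.
Because second moments agree, every nondegenerate centered Gaussian law $\mathcal N'$ satisfies
\begin{equation}
\KL(P_{Y|G}\|\mathcal N')=\KL(P_{Y|G}\|\mathcal N_G)+\KL(\mathcal N_G\|\mathcal N'). \label{eq:pyth}
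\end{equation}
The divergence between centered scalar Gaussians with variance ratio $1+r$ is $\frac12(r-\ln(1+r))$.
It is at most $r^2/4$ for $r\ge0$, and at most $r^2/4+C|r|^3$ for $r\ge-1/2$.
By convexity and~(\ref{eq:mom}), for all $L$ and all $\rho\le1$,
\begin{equation}
\Xi\le\Xi_D\le\E\,\KL(P_{Y|G}\|Q)\le\frac{K\rho^2}{4}\,\E\av{(S-1)^2}+CK\rho^{9/4}. \label{eq:crude}
\end{equation}

\subsection{Two Properties of Random Delays}

In the rest of the section $L\to\infty$ and the critical scaling holds.
Let $\xi$ be a circular complex Gaussian variable of unit variance.
The first lemma says that the frequency response has a Gaussian empirical distribution.
Its failure probability is small enough for a union bound over all subsets of the paths.

\begin{Lemma}\label{lem:clt}
Fix a bounded Lipschitz function $\psi:\mathbb{C}\to\mathbb{R}$ and numbers $c,\zeta>0$.
The following holds for all large $W$.
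If $a_1,\dots,a_L$ are deterministic complex numbers with $\frac1L\sum|a_l|^4\le c$, and
\[
f_k=\frac1{\sqrt L}\sum_la_l\,\omega^{kD_l},\qquad v=\frac1L\sum_l|a_l|^2,
\]
then $\Pr\bigl(|\av{\psi(f)}-\E\psi(\sqrt v\,\xi)|>\zeta\bigr)\le4^{-L}$.
\end{Lemma}

{\em Proof:}
By uniform approximation we may assume that $\psi$ has bounded derivatives up to order three.
Constants in this proof depend on $\psi$ and $c$.
Put $b_l=a_l/\sqrt L$ and
\[
\psi_l(z)=\E\,\psi\Bigl(z+\bigl(\textstyle\sum_{j>l}|b_j|^2\bigr)^{1/2}\xi\Bigr).
\]
Thus $\psi_0(0)=\E\psi(\sqrt v\,\xi)$ and $\psi_L=\psi$.

Fix $\gamma\in(0,1)$.
We build vectors $f^0=0,f^1,\dots,f^L$, where $f^l$ depends only on $D_1,\dots,D_l$.
With $\partial$ denoting the Wirtinger derivative, define at step $l$
\[
\alpha_t=\av{\partial\psi_l(f_k^{l-1})\,\omega^{kt}},\qquad
\beta_t=\av{\partial^2\psi_l(f_k^{l-1})\,\omega^{2kt}},\qquad 0\le t<K.
\]
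Call $t$ {\em bad} if $|\alpha_t|>\gamma/\sqrt L$ or $|\beta_t|>\gamma$.
The map $t\mapsto2t$ is at most two-to-one modulo $K$, so Parseval's identity gives $\sum_t(|\alpha_t|^2+|\beta_t|^2)\le C$.
There are thus at most $CL/\gamma^2$ bad positions.
If $D_l$ is bad we skip the path and set $f^l=f^{l-1}$.
Otherwise we set $f^l_k=f_k^{l-1}+b_l\omega^{kD_l}$.

Taylor's formula gives
\begin{align*}
\psi_l(z+w)&=\psi_l(z)+2\,\mathrm{Re}(w\,\partial\psi_l(z))+\mathrm{Re}(w^2\partial^2\psi_l(z))+|w|^2\partial\bar\partial\psi_l(z)+O(|w|^3),\\
\psi_{l-1}(z)&=\psi_l(z)+|b_l|^2\partial\bar\partial\psi_l(z)+O(|b_l|^3).
\end{align*}
At a step that is not skipped the $\partial\bar\partial$ terms cancel, and
\[
\bigl|\av{\psi_l(f^l)}-\av{\psi_{l-1}(f^{l-1})}\bigr|\le\frac{2\gamma|b_l|}{\sqrt L}+\gamma|b_l|^2+C|b_l|^3.
\]
These bounds sum to at most $C(\gamma+L^{-1/2})$.
At a skipped step the same difference is at most $C|b_l|^2$.

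Suppose that at most $\gamma L$ paths are skipped.
By the Cauchy--Schwarz inequality their energy $\sum|b_l|^2$ is at most $\sqrt{c\gamma}$.
The delays are distinct, so this energy equals $\av{|f-f^L|^2}$.
Altogether,
\[
|\av{\psi(f)}-\psi_0(0)|\le C(\gamma^{1/4}+L^{-1/2}),
\]
which is less than $\zeta$ for a small fixed $\gamma$ and large $L$.

Given the past, a path is skipped with probability at most $p_0=CL/(\gamma^2(M-L))$, and $p_0\to0$.
The probability of more than $\gamma L$ skips is at most $2^Lp_0^{\gamma L}$, which is eventually below $4^{-L}$.
\done

The second lemma is a weaker form of the overlap estimate of~\cite{ptn} that holds for all sub--linear $L$.

\begin{Lemma}\label{lem:overlap}
Let $\nu=\max_{t\ne0}|D\cap(D+t)|$, with translation modulo $K$.
Then $\E\nu=o(L)$.
\end{Lemma}

{\em Proof:}
Fix $\zeta>0$ and put $r=\lceil\zeta L\rceil$.
A pair $\{i-t,i\}$ meets at most two other pairs with the same $t$.
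So if $\nu\ge3r$, then for some $t$ the set $D$ contains $r$ disjoint pairs of this form.
For large $W$ this has probability at most
\[
K\binom Kr\left(\frac LM\right)^{2r}\le K\left(\frac{C\eps}{\zeta}\right)^{\zeta L}.
\]
The logarithm of the right side is $\ln L+\ell-\zeta L(\ell-O(1))$, which tends to $-\infty$.
Since $\nu\le L$, the claim follows.
\done

\subsection{Lower Bound on the Spectral Penalty}

A {\em $\delta$-quantizer} is a map $x\mapsto[x]$ with finitely many values such that $\E(g-[g])^2\le\delta^2$.
For a random set $B\subset D$, define its {\em description}
\[
U(B)=\bigl(B,\ ([\sqrt L\,G_i])_{i\in B}\bigr).
\]
For a fixed quantizer, Lemma~\ref{lem:count} gives
\begin{equation}
H(U(B))=\ell\,\E|B|+O(L). \label{eq:HU}
\end{equation}
For any discrete $U$ we also have
\begin{equation}
\Xi+I(U;Y)=\E\,\KL(P_{Y|U}\|Q). \label{eq:golden}
\end{equation}

Fix $p$, and let $\varphi$ attain the maximum in~(\ref{eq:q}).
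Put $D_l$ in $B$ with probability $\varphi(g_l)$, using independent randomization, and let $U=U(B)$.
Then $I(U;Y)\le pL\ell+O(L)$.
Let $\tilde g_l=[g_l]\mathbf 1\{D_l\in B\}$, and let $\tilde F_k=L^{-1/2}\sum_l\tilde g_l\omega^{kD_l}$, which is a function of $U$.

The pairs $(\tilde g_l,g_l)$ are IID and independent of the delays.
Condition on them and apply Lemma~\ref{lem:clt} with $a_l=z_1\tilde g_l+z_2g_l$, for arbitrary $z_1,z_2\in\mathbb C$.
By the law of large numbers and the Cram\'er--Wold theorem, the pair $(\tilde F_k,F_k)$ at a uniformly random $k$ converges in law to a circular Gaussian pair $(\tilde\xi,\xi)$ with
\[
\E|\tilde\xi|^2=\E\tilde g^2,\qquad \E\,\tilde\xi\,\bar\xi=\E\tilde gg,\qquad \E|\xi|^2=1.
\]
Together with~(\ref{eq:mom}), this shows in particular that
\begin{equation}
\E\av{(S-1)^2}\to1. \label{eq:varS}
\end{equation}

Fix $\tau$, and let $\lambda_k$ be $|\tilde F_k|^2-\E\tilde g^2$ clipped to $[-\tau,\tau]$.
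Let $\mathcal N_U$ be the law under which the $\tY_k$ are independent and $N(0,1+\rho+\rho\lambda_k)$.
Divergence is nonnegative and $\E[\tY_k^2|G,U]=1+\rho S_k$.
Writing $r_k=\rho\lambda_k/(1+\rho)$, we obtain
\begin{align*}
\E\,\KL(P_{Y|U}\|Q)&\ge\E\ln\frac{d\mathcal N_U}{dQ}(Y)
=\frac12\sum_k\E\left[\frac{1+\rho S_k}{1+\rho}\,\frac{r_k}{1+r_k}-\ln(1+r_k)\right]\\
&=\frac{K\rho^2}4\,\E\av{2\lambda(S-1)-\lambda^2}+O(K\rho^3).
\end{align*}
Let $W\to\infty$ and then $\tau\to\infty$.
The last expectation tends to
\[
2\,\mathrm{Cov}(|\tilde\xi|^2,|\xi|^2)-\mathrm{Var}(|\tilde\xi|^2)=2(\E\tilde gg)^2-(\E\tilde g^2)^2,
\]
and this tends to $q(p)^2$ as $\delta\to0$.
By~(\ref{eq:golden}),
\begin{equation}
\liminf\frac{\Xi}{L\ell}\ge s\,q(p)^2-p. \label{eq:xilb}
\end{equation}

For $p=1$ we have $B=D$.
Then $\Xi_D=\E\,\KL(P_{Y|U}\|Q)-I(U;Y|D)$, and $I(U;Y|D)=O(L)$.
So $\liminf\Xi_D/(L\ell)\ge s$.
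With~(\ref{eq:crude}) and~(\ref{eq:varS}) we conclude that
\begin{equation}
\Xi_D=(s+o(1))L\ell,\qquad \E\,\KL(P_{Y|G}\|Q)=(s+o(1))L\ell. \label{eq:xiD}
\end{equation}

\subsection{Upper Bound on the Spectral Penalty}

From now on $B\subset D$ may be any randomized function of $(G,Y)$.
For $U=U(B)$ define
\[
\sigma_k=\E[S_k-1\,|\,U,Y],\qquad m(U)=\E\av{\sigma^2}.
\]
The number $m(U)$ measures the predictable part of the spectrum.
By~(\ref{eq:mom}), both $m(U)$ and $\E|\sigma_k|^3$ are at most $C$.

\begin{Lemma}\label{lem:seq}
Uniformly over the choice of $B$,
\[
\Xi+I(U;Y)\le\bigl(s\,m(U)+o(1)\bigr)L\ell.
\]
\end{Lemma}

{\em Proof:}
The description may depend on the noise, but only weakly.
Given $G$ it has at most $2^L$ values, so $I(U;Y|G)\le L\ln2$.

Let $S_k'=\min(S_k,\rho^{-1/4})$, let $\mathcal N'_k=N(0,1+\rho S'_k)$, and let $\mathcal N'$ be the product of these laws.
We have $\E(S_k-S_k')^2\le\rho^{1/4}\E S_k^3$.
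By~(\ref{eq:chips}) and~(\ref{eq:pyth}),
\[
\Delta:=\E\,\KL(P_{Y|G,U}\|\mathcal N')=I(U;Y|G)+\E\,\KL(P_{Y|G}\|\mathcal N')\le L\ln2+CK\rho^{9/4}=o(L\ell).
\]
Put $\mathcal F_k=(U,\tY_0,\dots,\tY_{k-1})$.
Let $P_k$ be the law of $\tY_k$ given $\mathcal F_k$, let $P'_k$ be the mixture $\E[\mathcal N_k'|\mathcal F_k]$, and let $Q_0=N(0,1+\rho)$.
The chain rule,~(\ref{eq:golden}) and the joint convexity of divergence give
\begin{equation}
\Xi+I(U;Y)=\sum_k\E\,\KL(P_k\|Q_0),\qquad \sum_k\E\,\KL(P_k\|P'_k)\le\Delta. \label{eq:chain}
\end{equation}

Write $dP'_k/dQ_0=1+x_k$ and fix $\beta\in(0,1)$.
We apply the inequality $\int f\,dP\le\KL(P\|P')+\ln\int e^f\,dP'$ to $f=\beta\ln(1+x_k)$, and get
\begin{equation}
\KL(P_k\|Q_0)\le\Bigl(1+\frac1\beta\Bigr)\KL(P_k\|P'_k)+\frac1\beta\ln\int(1+x_k)^{1+\beta}\,dQ_0. \label{eq:dv}
\end{equation}

For $|r|\le1/4$, the density of $N(0,1+r)$ relative to $N(0,1)$ is $1+r(y^2-1)/2$ plus a remainder of norm at most $Cr^2$ in $L^3(N(0,1))$.
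Indeed, its second derivative in $r$ is bounded by $C(1+y^4)e^{y^2/10}$.
After rescaling, $1+x_k$ is a mixture of such densities with
\[
r=\frac{\rho(S_k'-1)}{1+\rho},\qquad |r|\le\rho^{3/4}.
\]
If $\hat r_k$ is the conditional mean of this $r$ given $\mathcal F_k$, then
\[
\int x_k\,dQ_0=0,\qquad \int x_k^2\,dQ_0\le\frac{\hat r_k^2}2+C\rho^{9/4},\qquad \int|x_k|^3\,dQ_0\le C\rho^{9/4}.
\]
For $x\ge-1$ we have $(1+x)^{1+\beta}\le1+(1+\beta)x+\frac12\beta(1+\beta)x^2+C_\beta|x|^3$.
So the last term of~(\ref{eq:dv}) is at most $(1+\beta)\hat r_k^2/4+O(\rho^{9/4})$.

Since $\mathcal F_k$ is a function of $(U,Y)$, Jensen's inequality gives $\E\hat r_k^2\le\rho^2(\E\sigma_k^2+o(1))$, uniformly in $k$.
Summing~(\ref{eq:dv}) and using~(\ref{eq:chain}),
\[
\Xi+I(U;Y)\le(1+\beta)\,s\,m(U)L\ell+o(L\ell).
\]
The lemma follows because $\beta$ is arbitrary.
\done

The next lemma is the central step.
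It produces a set of paths that $Y$ nearly determines and that accounts for all of the predictable spectrum.

\begin{Lemma}\label{lem:key}
For every $\kappa>0$ there are a fixed quantizer and random sets $B\subset D$, one for each $W$, such that $U=U(B)$ satisfies
\[
H(U|Y)\le\kappa L\ell+1,\qquad m(U)\le\E\|G_B\|^4+\kappa+o(1).
\]
\end{Lemma}

{\em Proof:}
We use a clipping level $\tau$ and a $\delta$-quantizer, to be chosen at the end.
Let $a$ be the largest absolute value of the quantizer.

{\em Step 1: choice of the set.}
Among all randomized functions $B\subset D$ of $(G,Y)$, choose one for which
\[
\kappa\ell\,\E|B|-H(U(B)|Y)
\]
is within $1$ of its supremum.
The empty set gives the value zero, so $H(U|Y)\le\kappa L\ell+1$.
Moreover, every randomized enlargement $B\subset B'\subset D$ satisfies
\begin{equation}
\kappa\ell\,\E|B'\setminus B|\le H(U(B')|Y)-H(U|Y)+1\le H(U(B')|U,Y)+1. \label{eq:maximal}
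\end{equation}

{\em Step 2: a quadratic form.}
Let $\bar\sigma_k$ be $\sigma_k$ clipped to $[-\tau,\tau]$.
Let $T$ be the circulant matrix with eigenvalue $\bar\sigma_k-\av{\bar\sigma}$ at frequency $k$.
It is a function of $(U,Y)$, and it is real and symmetric because $\sigma_k=\sigma_{-k}$.
It satisfies
\begin{equation}
T_{ii}=0,\qquad \|T\|\le2\tau,\qquad \sum_tT_{0t}^2\le\tau^2. \label{eq:T}
\end{equation}
We have $G^TTG=\av{\bar\sigma(S-\|G\|^2)}$, and $\|G\|^2\to1$ in mean.
Also $\sigma_k^2-\bar\sigma_k\sigma_k\le|\sigma_k|^3/\tau$.
Therefore
\begin{equation}
\E\,G^TTG=\E\av{\bar\sigma\sigma}+o(1)\ge m(U)-C/\tau-o(1). \label{eq:step2}
\end{equation}
With $R=D\setminus B$ and $w=T(G+G_B)$, the form splits as
\begin{equation}
G^TTG=G_B^TTG_B+G_R^Tw. \label{eq:split}
\end{equation}

{\em Step 3: the paths outside $B$ contribute little.}
We estimate $w$ from a small sample of the paths.
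Fix $\eta\in(0,1)$, and form $J\subset D$ by retaining each delay with probability $\eta$, independently of everything else.
Define
\[
x_i=\bigl(1+\mathbf 1\{i\in B\}\bigr)\frac{[\sqrt L\,G_i]}{\sqrt L}\ \ (i\in D),\qquad x_i=0\ \ (i\notin D),\qquad v=\frac1\eta\,Tx_J.
\]
The vector $v$ is a function of $(Y,U,U(J))$.
Given $(G,Y,B)$, its mean is $Tx$.
Each nonzero difference occurs at most $\nu$ times among ordered pairs of delays, and $T$ has zero diagonal.
So~(\ref{eq:T}) and Lemma~\ref{lem:overlap} give
\[
\E\|(v-Tx)_D\|^2\le\frac1\eta\,\E\sum_{i,j\in D}T_{ij}^2x_j^2\le\frac{4a^2\tau^2\,\E\nu}{\eta L}=o(1).
\]
The quantization error satisfies $\E\|w-Tx\|^2\le16\tau^2\delta^2$.
Hence
\begin{equation}
\bigl(\E\|(w-v)_D\|^2\bigr)^{1/2}\le4\tau\delta+o(1). \label{eq:wv}
\end{equation}

Now form the list of candidate delays
\[
\Lambda=\{i:\ |v_i|>\eta/\sqrt L\}\subset\{0,\dots,K-1\}.
\]
Since $\E\|v\|^2\le16\tau^2a^2/\eta$, we have $\E|\Lambda|=O(L)$.
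Put $B'=B\cup(\Lambda\cap D)$.
Given $(U,Y)$, we can specify $U(B')$ by giving $U(J)$, then one bit for each element of $\Lambda$, and then the quantized gains of the new paths.
By~(\ref{eq:HU}),
\[
H(U(B')|U,Y)\le\eta L\ell+O(L).
\]
As $\ell\to\infty$, inequality~(\ref{eq:maximal}) yields $\E|R\cap\Lambda|\le(\eta/\kappa+o(1))L$.
The Cauchy--Schwarz inequality then gives
\[
\E\|G_{R\cap\Lambda}\|^2\le(\E g^4)^{1/2}\bigl(\eta/\kappa+o(1)\bigr)^{1/2}.
\]

We have $\|w\|\le4\tau\|G\|$ and $\|v_{R\setminus\Lambda}\|\le\eta$.
Splitting $R$ according to $\Lambda$,
\[
|G_R^Tw|\le\|G\|\Bigl(4\tau\|G_{R\cap\Lambda}\|+\eta+\|(w-v)_D\|\Bigr).
\]
Since $\E\|G\|^2=1$, the last two displays and~(\ref{eq:wv}) give
\[
\E|G_R^Tw|\le C\tau(\eta/\kappa)^{1/4}+\eta+4\tau\delta+o(1).
\]
The left side does not depend on $\eta$, so
\begin{equation}
\E|G_R^Tw|\le4\tau\delta+o(1). \label{eq:step3}
\end{equation}

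{\em Step 4: the paths in $B$.}
Let $F^B$ be the frequency response of $G_B$, and let $b=\|G_B\|^2=\av{|F^B|^2}$.
Define $h(y)=\max_{|t|\le\tau}(ty-t^2/2)$, so that $h(y)\le y^2/2$.
Then
\[
G_B^TTG_B=\av{\bar\sigma(|F^B|^2-b)}\le\tfrac12\av{\sigma^2}+\av{h(|F^B|^2-b)}.
\]
The function $\psi^{(b)}(z)=h(|z|^2-b)-\tau|z|^2$ is constant for $|z|^2\ge b+\tau$, so it is bounded and Lipschitz.
Also $|\psi^{(b)}-\psi^{(b')}|\le\tau|b-b'|$.

With probability tending to one, $\|G\|^2\le2$ and $\frac1L\sum g_l^4\le2\E g^4$.
Condition on such gains.
Apply Lemma~\ref{lem:clt} to $\psi^{(b')}$, for $b'$ in a fixed finite net of $[0,2]$, and to each of the $2^L$ vectors obtained by setting some of the $g_l$ to zero.
The total failure probability is $O(2^{-L})$.
The conclusion of the lemma thus holds for all subsets at once, and in particular for $B$, however it depends on $(G,Y)$.
The net and the tolerance can be arbitrarily fine, and $\av{|F^B|^2}=\E|\sqrt b\,\xi|^2$.
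Hence
\[
\av{h(|F^B|^2-b)}-\E_\xi\,h\bigl(b(|\xi|^2-1)\bigr)\to0\quad\text{in probability}.
\]
The subtracted term is at most $b^2/2$.
So the positive part of $G_B^TTG_B-\frac12\av{\sigma^2}-\frac12b^2$ tends to zero in probability.
It is bounded by $2\tau\|G\|^2$, which is uniformly integrable.
Therefore
\begin{equation}
\E\,G_B^TTG_B\le\tfrac12m(U)+\tfrac12\E\|G_B\|^4+o(1). \label{eq:step4}
\end{equation}

Combining~(\ref{eq:step2}),~(\ref{eq:split}),~(\ref{eq:step3}) and~(\ref{eq:step4}),
\[
m(U)\le\E\|G_B\|^4+2C/\tau+8\tau\delta+o(1).
\]
Here $C$ does not depend on the quantizer.
We choose $\tau$, and then $\delta$, so that $2C/\tau+8\tau\delta\le\kappa$.
\done

{\em Proof of Proposition~\ref{prop:xi}:}
For every $B\subset D$ and $t\ge0$,
\[
\|G_B\|^2\le\frac{t|B|}L+\frac1L\sum_l(g_l^2-t)_+.
\]
By~(\ref{eq:q}), $\|G_B\|^2\le q(|B|/L)+\chi$, where
\[
\chi=\int_0^\infty\Bigl|\frac1L\sum_l\mathbf 1\{g_l^2>y\}-\Pr(g^2>y)\Bigr|\,dy.
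\]
Minkowski's inequality gives $(\E\chi^2)^{1/2}\le L^{-1/2}\int_0^\infty\Pr(g^2>y)^{1/2}dy\to0$.
So $\E\|G_B\|^4\le\E\,q(|B|/L)^2+o(1)$.

Take $B$ from Lemma~\ref{lem:key}.
By~(\ref{eq:HU}), $I(U;Y)\ge\ell\,\E|B|-(\kappa+o(1))L\ell$.
Lemma~\ref{lem:seq} now gives
\[
\frac{\Xi}{L\ell}\le\E\left[s\,q\Bigl(\frac{|B|}L\Bigr)^2-\frac{|B|}L\right]+(s+1)\kappa+o(1)
\le\max_p\{s\,q(p)^2-p\}+(s+1)\kappa+o(1).
\]
As $\kappa\to0$ this matches~(\ref{eq:xilb}).
The formula for $\Xi_D$ is in~(\ref{eq:xiD}).
Finally,~(\ref{eq:blind}) follows from~(\ref{eq:xiD}) and the identity $I(G;Y)=\E\,\KL(P_{Y|G}\|Q)-\Xi$.
\done

\section{Spread Spectrum Bounds}
\label{sec:dsss}

Given $X$, or given $(X,D)$, the model~(\ref{eq:model}) is a Gaussian channel with input $AX$ and SNR $\rho$.
The mutual information of such a channel is concave in the SNR and vanishes at zero~\cite{gsv}.
Hence
\begin{equation}
\Pi(\rho)/\rho\quad\text{and}\quad\Pi_D(\rho)/\rho\quad\text{are nonincreasing in }\rho. \label{eq:mono}
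\end{equation}

\subsection{How Fast is the Channel Capacity Approached?}

{\em Theorem~\ref{th:main}, Parts 1--3:}
Let $L/W\to0$.
Then $\Gamma^*=O(\sqrt{\eps\ell})$.
If also $L\to\infty$, then $\Gamma_D^*/\sqrt{\eps\ell}\to\sqrt{2d}$ and $\Gamma^*/\sqrt{\eps\ell}\to\Phi(u^*)$, and the second limit is attained exactly by the duty cycles~(\ref{eq:theta}).

{\em Proof:}
Every critical scaling is eventually admissible, because $K\sqrt{\eps\ell}=\sqrt{KL\ell}\to\infty$ and hence $\theta\to0$.
At $\rho=\sqrt{\eps\ell}$, Proposition~\ref{prop:pi} and~(\ref{eq:crude}) give $\Pi+\Xi=O(L\ell)$.
Neither requires $L\to\infty$.
Substituting in~(\ref{eq:identity}) proves Part~3.

Now let $L\to\infty$.
In the critical scaling the bracket in~(\ref{eq:identity}) is $(u/2+o(1))\sqrt{\eps\ell}$, and $2L\ell/(K\rho)=(2/u+o(1))\sqrt{\eps\ell}$.
Propositions~\ref{prop:pi} and~\ref{prop:xi} give
\begin{align}
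\frac{\Gamma_D(\rho)}{\sqrt{\eps\ell}}&\to\frac u2+\frac2u\left(\frac d4+\frac{u^2}4\right)=u+\frac d{2u}, \label{eq:limD}\\
\frac{\Gamma(\rho)}{\sqrt{\eps\ell}}&\to\frac u2+\frac2u\left(1+\frac d4+\max_p\Bigl\{\frac{u^2}4q(p)^2-p\Bigr\}\right)=\Phi(u). \label{eq:limU}
\end{align}
The infima over $u$ are $\sqrt{2d}$ and $\Phi(u^*)$, which proves the upper bounds on the gaps.
If $d=0$ this already proves Part~1, since $\Gamma_D^*\ge0$.

It remains to exclude the other scalings.
Take any sequence of duty cycles, and pass to a subsequence along which $\rho/\sqrt{\eps\ell}$ converges in $[0,\infty]$.
\begin{itemize}
\item Suppose the limit is $\infty$.
The bracket in~(\ref{eq:identity}) increases with $\rho$ and is asymptotic to $\rho/2$ at zero.
So both gaps, divided by $\sqrt{\eps\ell}$, diverge.
\item Suppose the limit is $0$.
Use~(\ref{eq:mono}) to compare $\rho$ with $u_1\sqrt{\eps\ell}$, for any fixed $u_1>0$.
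Proposition~\ref{prop:pi} gives
\[
\liminf\frac{\Gamma(\rho)}{\sqrt{\eps\ell}}\ge\frac{4+d}{2u_1},\qquad
\liminf\frac{\Gamma_D(\rho)}{\sqrt{\eps\ell}}\ge\frac d{2u_1}.
\]
Letting $u_1\to0$, the first ratio diverges, and so does the second if $d>0$.
\item In the remaining case,~(\ref{eq:limD}) and~(\ref{eq:limU}) apply.
\end{itemize}
This proves the lower bounds.
Since $u^*$ is the unique minimizer of $\Phi$, it also shows that $\Gamma(\rho)/\sqrt{\eps\ell}\to\Phi(u^*)$ if and only if $\rho/\sqrt{\eps\ell}\to u^*$.
By~(\ref{eq:model}), this is condition~(\ref{eq:theta}).
\done

\subsection{When Does the Gap Persist?}

{\em Converse to Theorem~\ref{th:main}:}
For all $W$ and $L$, $\Gamma^*\ge\Gamma^*_D\ge c_0\eps$.

{\em Proof:}
If $\rho\ge1$, the bracket in~(\ref{eq:identity}) is at least $1-\ln2$.
If $\rho\le1$, then~(\ref{eq:identity}) and~(\ref{eq:mono}) give $\Gamma_D(\rho)\ge2\Pi_D(1)/K$.
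Since $\eps\le1$, it suffices to bound $\Pi_D(1)/L$ away from zero.

The gains are independent, so $\Pi_D(1)\ge\sum_lI(g_l;\hat g_l)$, where $\hat g_l$ is the matched filter estimate at $\rho=1$.
The bound~(\ref{eq:mf}) holds for all $K$ and $L$, with a constant depending only on the chips.
It gives $\E g_l\hat g_l=1$ and a uniform bound on $\E\hat g_l^2$.
Under the product of the marginal laws, $g_l\hat g_l$ has mean zero.
Under both laws its $L^{4/3}$ norm is at most $\|g_l\|_4\|\hat g_l\|_2$.

If $t$ is the total variation distance between the two laws, H\"older's inequality gives $1\le C_1t^{1/4}$, where $C_1$ depends only on the laws of the gains and the chips.
By Pinsker's inequality, $I(g_l;\hat g_l)\ge2t^2\ge2C_1^{-8}$.
\done

\section{Conclusion}

For spread spectrum with IID chips and an unbounded, sub--linear number of paths, the leading term of the gap to capacity is now known.
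It depends on the gains only through their information dimension and through the concentration of energy in the strongest paths.
The second dependence arises from blind identification of the channel, which the usual bounds do not capture.

The theorem concerns the signals of Section~\ref{sec:setup}, and is not a bound for arbitrary inputs.
We have not treated the pseudo-random chips or the pulse position modulation also considered in~\cite{ptn}.
When $L$ is a fixed fraction of $K$ the gap stays positive, and its exact limit remains open.

\appendix

We prove~(\ref{eq:chips}), beginning with a scalar estimate.

Let $V$ have mean zero, variance one and $\E V^8\le C$.
Let $O_t=\sqrt t\,V+Z_0$, where $Z_0$ is an independent standard Gaussian, and let $j(t)=I(V;O_t)$.
By~\cite{gsv,gwsv},
\[
j'(t)=\tfrac12\E\,\mathrm{Var}(V|O_t),\qquad j''(t)=-\tfrac12\E\bigl[\mathrm{Var}(V|O_t)^2\bigr].
\]
Let $V'$ be a conditionally independent copy of $V$ given $O_t$.
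Then $\E[\mathrm{Var}(V|O_t)^2]\le\E[V^2V'^2]$.
Since $I(V;V')\le t/2$, the law of $(V,V')$ is within total variation distance $\sqrt t/2$ of the product law.
The variable $V^2V'^2$ has bounded second moment under both laws, so $\E[V^2V'^2]\le1+Ct^{1/4}$.
Integrating twice,
\begin{equation}
j(t)\ge\frac t2-\frac{t^2}4-Ct^{9/4}\qquad(t\ge0). \label{eq:scalar}
\end{equation}
We also use the elementary bound
\begin{equation}
\frac12\ln(1+t)\le\frac t2-\frac{t^2}4+Ct^{9/4}\qquad(t\ge0). \label{eq:log}
\end{equation}

Fix a realization of $G$, and write $I_G$ for mutual information given this realization.
Put $\Sigma=A^TA$ and $n=\|G\|^2=\Sigma_{ii}$.
From $Y$ and $X_0,\dots,X_{i-1}$ we can form
\[
O^{(i)}=\frac1{\sqrt n}\Bigl((A^TY)_i-\sqrt\rho\sum_{j<i}\Sigma_{ij}X_j\Bigr)=\sqrt\rho\,(\sqrt n\,X_i+V_i)+Z_i'.
\]
Here $V_i=n^{-1/2}\sum_{j>i}\Sigma_{ij}X_j$, the variable $Z_i'$ is standard Gaussian, and $X_i,V_i,Z'_i$ are independent.
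Let $w_i$ be the variance of $V_i$.
Then
\[
\sum_i(n^2+2nw_i)=\mathrm{tr}\,\Sigma^2=\sum_kS_k^2,\qquad n+w_i\le y:=\frac{\av{S^2}}n.
\]

Every unit variance linear combination of chips has eighth moment at most $C$, so~(\ref{eq:scalar}) applies to $\sqrt nX_i+V_i$ after normalization.
Using~(\ref{eq:log}) as well,
\begin{align*}
I_G(X_i;O^{(i)})&\ge I_G(X_i,V_i;O^{(i)})-\tfrac12\ln(1+\rho w_i)\\
&\ge\frac{\rho n}2-\frac{\rho^2}4(n^2+2nw_i)-C(\rho y)^{9/4}.
\end{align*}
The chips are independent, so $I_G(X;Y)\ge\sum_iI_G(X_i;O^{(i)})$.
Another use of~(\ref{eq:log}) gives
\[
\KL(P_{Y|G}\|\mathcal N_G)=\frac12\sum_k\ln(1+\rho S_k)-I_G(X;Y)\le CK\rho^{9/4}\bigl(\av{S^{9/4}}+y^{9/4}\bigr).
\]

By~(\ref{eq:mom}), it remains to bound $\E y^{9/4}$.
If $n\ge1/2$, Jensen's inequality with weights $S_k/(Kn)$ gives $y^{9/4}\le2\av{S^{13/4}}$, which has bounded mean.
If $n<1/2$, then $y\le\max_kS_k\le Ln\le L$.
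Since $n$ is an average of $L$ nonnegative IID variables of mean one, the Chernoff bound gives $\Pr(n<1/2)\le e^{-L/C}$.
Thus $\E y^{9/4}\le C$, and~(\ref{eq:chips}) follows.
\done

\end{document}
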